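\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\caA}{{\mathcal A}}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caG}{{\mathcal G}}
\newcommand{\caQ}{{\mathcal Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\tv}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Undecidability of gapped phases]{Collatz models and the undecidability of the classification of gapped phases}
\author{Claude}
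\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of deciding whether two gapped quantum spin systems belong to the same ground state phase. To each generalized Collatz map we associate a sequence of translation invariant commuting projector Hamiltonians on $\bbZ^d$, $d\geq4$, with unit gap and local topological order. We classify these models completely: two of them are in the same phase if and only if the orbits of their indices merge. This holds for gapped paths as well as for arbitrary quasi-local automorphisms, even after stacking with invertible states. As a consequence, phase equivalence realizes every computably enumerable equivalence relation, and there are infinitely many phases on which every computable invariant takes the same value.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

In this paper we prove that the gapped ground state phases of quantum spin systems in four or more dimensions admit no effective classification. Our notion of phase is the automorphic equivalence of \cite{BMNS}, see also \cite{MO}: a smooth, uniformly gapped path of interactions generates a quasi-local automorphism which carries the ground states along. A classification should provide invariants that can be determined from the interaction and that agree exactly when two models are in the same phase.

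For spin chains, Bachmann and Nachtergaele \cite{BN} proposed the numbers of left and right edge states as such invariants. They proved that these are complete for their product vacua with boundary states, and they regarded this as a step towards a general theory of gapped phases. Classifications of this kind were later obtained for larger families of frustration free chains \cite{BO,Og}. In the bulk, a unique gapped ground state of a chain is now known to be equivalent to a product state \cite{DFC}. In higher dimensions many invariants have been proposed, coming from edges, from degeneracies on tori, from entanglement and from the fusion and braiding of excitations. We ask whether any computable list of invariants can be complete.

Undecidability entered the subject with the spectral gap problem \cite{CPW}, followed by phase diagrams \cite{BCW} and size-driven transitions \cite{BCLPW}. As observed in \cite{Ta}, the same method makes almost any property of the ground state in large boxes undecidable. In these constructions two competing phases are built into the Hamiltonian, and a computation determines which of them has the lower energy. What cannot be decided is therefore which state is the ground state. In a different direction, \cite{SKYH} shows under cryptographic assumptions that the phase of an unknown state is hard to recognize when its correlation range is large. These results do not obstruct a classification of the phases themselves. In our models the ground state is known exactly, the gap is at least one, and there is no competing phase. The result is thus an analogue of Markov's theorem on four-manifolds \cite{Ma}.

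Let us make this precise. A spin system on $\bbZ^d$ has a finite-dimensional matrix algebra at each site, local algebras $\caA_\Lambda$ and a quasi-local algebra $\caA$. Distances are measured in the maximum norm, $\Lambda^r$ is the $r$-neighborhood of $\Lambda$, and a box is a product of intervals. We consider interactions $\Phi$ consisting of the translates of finitely many local projections $h$ with rational matrix elements, all of which commute. Each term is attached to a site, and $P_\Lambda$ is the product of $1-h$ over the terms attached to $\Lambda$. We write $\Phi\in\caC_d$ if all $P_\Lambda$ are non-zero and there are a state $\omega$ and a constant $R$ such that
\begin{equation}\label{LTQO}
P_{\Lambda^R}\,O\,P_{\Lambda^R}=\omega(O)P_{\Lambda^R}\qquad\text{for all boxes $\Lambda$ and all }O\in\caA_\Lambda\,.
\end{equation}
This is local topological order, the condition under which the gap is stable against small local perturbations \cite{BHM}. It implies that a state which vanishes on the terms attached to $\Lambda^R$ agrees with $\omega$ on $\caA_\Lambda$. Hence $\omega$ is the only state of zero energy, and it is pure and translation invariant. We call it the ground state. The GNS Hamiltonian is a sum of commuting projections, and its kernel is one-dimensional by~(\ref{LTQO}), so the gap is at least one.

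An isomorphism $\alpha$ between the algebras of two spin systems is \emph{quasi-local} if for each $k$ there is a $C_k$ such that
\begin{equation}\label{QL}
\dist\big(\alpha^{\pm1}(O),\caA_{\Lambda^r}\big)\leq C_k\vert\Lambda\vert\,r^{-k}\Vert O\Vert
\end{equation}
for all finite $\Lambda$, $O\in\caA_\Lambda$ and $r\geq1$. It need not commute with translations. We write $\omega\sim\omega'$ if $\omega'=\omega\circ\alpha$ for such an $\alpha$. A pure state $\kappa$ is \emph{invertible} if $\kappa\otimes\kappa'\sim\xi$ for some pure state $\kappa'$ and some pure product state $\xi$.

Finally, a \emph{Collatz map} of modulus $p$ is a map $g:\bbZ\to\bbZ$ of the form
\begin{equation*}
g(pt+i)=k_it+l_i\,,\qquad t\in\bbZ\,,\quad 0\leq i<p\,,
\end{equation*}
with integers $k_i\geq1$ and $l_i$, such that $g(n)>0$ if and only if $n>0$. We write $n\approx m$ if the forward orbits of $n$ and $m$ have a point in common. This is the equivalence relation generated by $n\approx g(n)$.

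\begin{thm}[Collatz classes]\label{thm:Collatz}
Let $d\geq4$ and let $g$ be a Collatz map of modulus $p$. There is a computable sequence $\Phi_n\in\caC_d$, $n\geq1$, with $18p+45+d$ qubits per site and ground states $\omega_n$, for which the following are equivalent:
\begin{enumerate}
\item $n\approx m$;
\item There is a smooth path of non-negative translation invariant interactions of bounded range from $\Phi_n$ to $\Phi_m$, with gap at least one in the GNS representation and on all sufficiently large tori, whose unique zero energy states are obtained from $\omega_n$ by translation invariant automorphisms of bounded range;
\item $\omega_n\sim\omega_m$;
\item $\omega_n\otimes\kappa\sim\omega_m\otimes\kappa'$ for some invertible states $\kappa,\kappa'$.
\end{enumerate}
\end{thm}

The usual definitions of a bulk phase all lie between (ii) and (iv), so the choice among them is immaterial here. As an illustration, take $g(2t)=t$ and $g(2t+1)=3t+2$. The $3n+1$ conjecture is then equivalent to the statement that an explicit sequence of models on $\bbZ^4$, with $85$ qubits per site, lies in a single phase.

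\begin{thm}[Universality]\label{thm:Universal}
Let $d\geq4$ and let $E$ be a computably enumerable equivalence relation on $\bbN$. There is a computable sequence in $\caC_d$, with a fixed number of qubits per site, whose $n$-th and $m$-th members are in the same phase if and only if $n\,E\,m$.
\end{thm}

The classification of gapped phases therefore contains that of finitely presented groups up to isomorphism, and that of triangulated four-manifolds up to piecewise linear homeomorphism. Let us call a real-valued function of the interaction a \emph{computable invariant} if it is constant on phases and can be computed to any prescribed precision.

\begin{cor}\label{cor:Invariants}
For every $d\geq4$ there is a computable sequence in $\caC_d$, representing infinitely many distinct phases, with the following properties:
\begin{enumerate}
\item Every computable invariant is constant on the sequence;
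\item For each of these phases, no algorithm decides whether a given member of the sequence belongs to it;
\item Members in the same phase are related by translation invariant automorphisms of finite range, but this range admits no computable bound.
\end{enumerate}
\end{cor}

Our models are stacks of toric codes \cite{Ki} of dimensions $2$, $3$ and $d$, coupled by a cubic Dijkgraaf--Witten twist \cite{DW,Yo}. Twisted and non-abelian gauge theories built from layers are familiar from fracton order \cite{SPHM,SSC,TJV}. The new point is that the twist can encode a reachability problem in the directions transverse to the layers, and that the answer can be recovered from the ground state alone. We recover it by counting the charges that a point-like excitation can absorb, sorted by the directions in which they move. The use of fusion and mobility as invariants goes back to \cite{PH}. The use of almost localized automorphisms to compare excitations within a phase is taken from \cite{CNN}, and the effect of invertible states on superselection sectors is studied in \cite{BGNW}. The invariant needed here is constructed from scratch. From computability theory we use Conway's theorem \cite{Co}, the recursion theorem and Tarski's decision procedure.

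In Section~\ref{sec:Models} we introduce the twisted stacks and construct gapped paths between them. Section~\ref{sec:Invariant} defines the invariant and computes it for an arbitrary twist. Theorem~\ref{thm:Collatz} is proved in Section~\ref{sec:Collatz}, and its consequences in Section~\ref{sec:Undecidable}.

\section{Twisted stacks of toric codes}\label{sec:Models}

\subsection{The Hamiltonians}

We write the sites as $(x,u)\in\bbZ^2\times\bbZ^{d-2}$ and call $u$ the transverse coordinate. Let $e_1,\ldots,e_d$ be the unit vectors and $\tv{k}{l}=ke_3+le_4$. We fix six pairwise non-parallel transverse vectors,
\begin{equation*}
\theta_0=\tv21,\quad\theta_1=\tv10,\quad\theta_2=\tv01,\quad\theta_3=\tv11,\quad\theta_4=\tv1{-1},\quad\theta_5=\tv12\,.
\end{equation*}
A model has finitely many \emph{species}, divided into classes $A$, $B$ and $C$, and each species $s$ has a set $D_s$ of directions. Class $A$ consists of the species $0,\ldots,5$, with
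\begin{equation*}
D_0=\{e_1,\ldots,e_d\}\,,\qquad D_j=\{e_1,e_2,\theta_j\}\quad(1\leq j\leq5)\,.
\end{equation*}
In the classes $B$ and $C$ we take $D_s=\{e_1,e_2\}$. Consider the cubical complex with one vertex for each species at each site, and with the cells at a vertex of species $s$ spanned by the subsets of $D_s$. These cells are attached to the site of the vertex. The connected components, which we call \emph{sheets}, are copies of $\bbZ^{\vert D_s\vert}$. A \emph{layer} is a pair $(s,u)$, identified with the plane $\bbZ^2\times\{u\}$ of species $s$. In the classes $B$ and $C$, layers and sheets coincide. All cochains have coefficients in $\bbF_2$, and $\delta$ is the coboundary.

On a layer we use the standard cup product. If $\lambda$ is a $0$-cochain, then $\lambda\cup\,\cdot$ multiplies the value on a cell by the value of $\lambda$ at its lower left corner, and $\cdot\,\cup\lambda$ does so at its upper right corner. For $1$-cochains,
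\begin{equation*}
(a\cup b)(x)=a(x,e_1)\,b(x+e_1,e_2)+a(x,e_2)\,b(x+e_2,e_1)\,.
\end{equation*}
This product is associative and obeys the Leibniz rule. A \emph{twist} is a translation invariant trilinear form
\begin{equation*}
T(a,b,c)=\sum_{i,j,k}T_{ijk}\,a_ib_jc_k\,,\qquad T_{ijk}\in\bbF_2\,,
\end{equation*}
where $i,j,k$ run over the layers of the classes $A,B,C$ respectively. We require $T_{ijk}=0$ unless the three layers are within some distance $R_0\geq1$ of each other. One of the arguments will always be finitely supported. For cochains of total degree two, let $\int T(a,b,c)=\sum T_{ijk}\int a_i\cup b_j\cup c_k$, where $a_i$ is the restriction of $a$ to the layer $i$ and $\int$ is the sum over the plaquettes of $\bbZ^2$. For cochains of total degree one, the Leibniz rule gives
\begin{equation}\label{Stokes}
\int T(\delta a,b,c)+\int T(a,\delta b,c)+\int T(a,b,\delta c)=0\,.
\end{equation}

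We place a qubit on each edge. The basis configurations are then $1$-cochains $\sigma=(a,b,c)$, written according to the three classes, and we identify functions of $\sigma$ with diagonal operators. For a finitely supported $1$-cochain $\eta$, let $X(\eta)\ket{\sigma}=\ket{\sigma+\eta}$. The flux operator of a plaquette $\pi$ is $F_\pi=(-1)^{\delta\sigma(\pi)}$. For finitely supported $0$-cochains of a single class we define the gauge transformations
\begin{equation}\label{Gauss}
\begin{split}
G(\lambda_A)&=X(\delta\lambda_A)(-1)^{\int T(\lambda_A,b,c)}\,,\\
G(\lambda_B)&=X(\delta\lambda_B)(-1)^{\int T(a,\lambda_B,c)}\,,\\
G(\lambda_C)&=X(\delta\lambda_C)(-1)^{\int T(a,b,\lambda_C)}\,.
\end{split}
\end{equation}
They are self-adjoint unitaries, they commute with all $F_\pi$, and $G(\lambda)G(\lambda')=G(\lambda+\lambda')$ within each class. By~(\ref{Stokes}), the group commutators for the pairs of classes $AB$, $AC$ and $BC$ are
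\begin{equation}\label{Comm}
(-1)^{\int T(\lambda_A,\lambda_B,\delta c)}\,,\qquad(-1)^{\int T(\lambda_A,\delta b,\lambda_C)}\,,\qquad(-1)^{\int T(\delta a,\lambda_B,\lambda_C)}\,,
\end{equation}
which are products of flux operators. Let $G_v$ be the gauge transformation of the indicator of the vertex $v$. Let $Q_v$ be the product of $(1+F_\pi)/2$ over all plaquettes attached within distance $R_0$ of $v$. The interaction $\Phi_T$ consists of the terms
\begin{equation*}
h_\pi=\tfrac12(1-F_\pi)\,,\qquad h_v=\tfrac12Q_v(1-G_v)\,.
\end{equation*}
By~(\ref{Comm}), these are commuting projections. A state has zero energy exactly when all $F_\pi$ and all $G_v$ have the value $1$.

\begin{prop}[Local topological order]\label{prop:LTQO}
For every twist $T$, we have $\Phi_T\in\caC_d$.
\end{prop}

We denote the ground state by $\omega_T$. Next we describe two ways of changing the twist within a phase. An \emph{elementary substitution} is a map $1+N$ on functions on the layers of class $B$, or of class $C$. Here $N$ is linear, translation invariant and of finite range, and it reads one set of species and writes to a disjoint set. In particular, $(1+N)^2=1$.

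\begin{prop}[Gapped paths]\label{prop:Paths}
The interactions $\Phi_T$ and $\Phi_{T'}$ are connected as in Theorem~\ref{thm:Collatz}(ii) in each of the following cases:
\begin{enumerate}
\item $T'$ is obtained from $T$ by an elementary substitution in $b$ or in $c$;
\item $T'(a,b,c)=T(a,b,c)$ whenever $a$ is constant on each sheet.
\end{enumerate}
\end{prop}

\subsection{The ground state}

We first construct states with a prescribed flux.

\begin{lemma}\label{lma:Existence}
Let $\sigma_0$ be a $1$-cochain such that $\mu=\delta\sigma_0$ is finitely supported. Let $V$ be the set of vertices $v$ such that $\mu$ vanishes on the plaquettes in $Q_v$. There is a pure state in which $F_\pi=(-1)^{\mu(\pi)}$ for all $\pi$, and $G_v=1$ for all $v\in V$.
\end{lemma}
\begin{proof}
By~(\ref{Comm}), the $G_v$ with $v\in V$ commute on the span of the configurations $\ket{\sigma_0+\delta\lambda}$, where $\lambda$ is finitely supported. Distinct $\lambda$ give distinct configurations, since the sheets are infinite. Hence $\prod_{v\in V'}(1+G_v)\ket{\sigma_0}\neq0$ for every finite $V'\subset V$. By weak-* compactness, the states with the required values form a non-empty closed face of the state space. Any extreme point of this face is pure.
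\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LTQO}]
Lemma~\ref{lma:Existence} with $\sigma_0=0$ provides a zero energy state $\omega$. Let $P=P_{\Lambda^R}$, where $R$ is large compared with $R_0$. It suffices to show that $POP$ is a multiple of $P$, since applying $\omega$ then identifies the constant. We may assume that $O=X(\eta)D$ with $D$ diagonal.

If $\delta\eta\neq0$, then $O$ anticommutes with some $F_\pi$ close to $\Lambda$, and $POP=0$. Suppose that $\delta\eta=0$, so that $\eta=\delta\lambda$. The edges in the support of $\eta$ have both ends in $\Lambda^2$. The intersection of $\Lambda^2$ with a sheet is empty or a box in the coordinates of that sheet. Its complement is connected, because sheets have dimension at least two. We can therefore choose $\lambda$ to vanish outside $\Lambda^2$.

By~(\ref{Gauss}), $O$ is then a product of operators $G_v$ with $v$ in $\Lambda^2$, followed by a diagonal operator $D'$. The latter depends only on the edges inside a box $\Lambda'$ that exceeds $\Lambda$ by a bounded amount. Since $PG_v=G_vP=P$ for all $v$ in $\Lambda'$, we have $POP=PD'P$. For the same reason, $D'(\sigma)$ may be replaced by the average of $D'(\sigma+\delta\lambda')$ over all $\lambda'$ supported in $\Lambda'$. A closed $1$-cochain on a box is exact, so this average is constant on the configurations without flux in $\Lambda'$. The range of $P$ is spanned by combinations of such configurations, which proves the claim.
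\end{proof}

\subsection{A path of Hamiltonians}

\begin{proof}[Proof of Proposition~\ref{prop:Paths}]
Let $\caG_T$ be the group generated by the $F_\pi$ and the $G_v$. In both cases we construct a translation invariant family of commuting local gates whose product maps $\caG_T$ onto $\caG_{T'}$ by conjugation.

\emph{Case i.} Let $T'(a,b,c)=T(a,(1+N)b,c)$; class $C$ is treated in the same way. The map $\ket{a,b,c}\mapsto\ket{a,(1+N)b,c}$ is a product of controlled-NOT gates. These commute, because no target is a control. Conjugation preserves the group of flux operators. It maps $G(\lambda_A)$, $G((1+N)\lambda_B)$ and $G(\lambda_C)$ for the twist $T$ to $G(\lambda_A)$, $G(\lambda_B)$ and $G(\lambda_C)$ for the twist $T'$.

\emph{Case ii.} For fixed layers $j,k$, the coefficient of $b_jc_k$ in $T+T'$ is a finitely supported linear function of $a$. It vanishes when $a$ is constant on sheets. It is therefore a finite sum of terms $a_{(s,u)}+a_{(s,u+\theta)}$ with transverse $\theta\in D_s$. Only finitely many pairs $(j,k)$ occur up to translation. Hence it suffices to treat the case where $T+T'$ is the sum of all translates of
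\begin{equation*}
\big(a_{(s,u)}+a_{(s,u+\theta)}\big)\,b_j\,c_k\,.
\end{equation*}
Let $\nu(x)$ be the value of $a$ on the edge of species $s$ from $(x,u)$ to $(x,u+\theta)$. This is a $0$-cochain on $\bbZ^2$, and $\delta\nu=a_{(s,u)}+a_{(s,u+\theta)}$ up to values of $\delta a$. We conjugate by the product of all transverse translates of $(-1)^{\int\nu\cup b_j\cup c_k}$, which is a product of doubly controlled sign gates. The $F_\pi$ are unchanged. Each translate multiplies the three gauge transformations by $(-1)$ to the powers
\begin{gather*}
\int\big(\lambda_{A,(s,u)}+\lambda_{A,(s,u+\theta)}\big)\cup b_j\cup c_k\,,\\
\int\nu\cup\delta\lambda_{B,j}\cup c_k=\int\delta\nu\cup\lambda_{B,j}\cup c_k+\int\nu\cup\lambda_{B,j}\cup\delta c_k\,,\\
\int\nu\cup b_j\cup\delta\lambda_{C,k}=\int\delta\nu\cup b_j\cup\lambda_{C,k}+\int\nu\cup\delta b_j\cup\lambda_{C,k}\,,
\end{gather*}
respectively. Up to products of flux operators, these are exactly the factors by which~(\ref{Gauss}) changes from $T$ to $T'$.

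In both cases the gates have the form $\exp(\mathrm{i}\pi J)$ with commuting local projections $J$. Let $\gamma_t$ be conjugation by $\prod_J\exp(\mathrm{i}\pi tJ)$. These automorphisms are translation invariant and have bounded range. The interactions $\gamma_t(\Phi_T)$ consist of commuting projections, and their ground states are $\omega_T\circ\gamma_t^{-1}$. Since $\gamma_1(\caG_T)=\caG_{T'}$, the Hamiltonians of $\gamma_1(\Phi_T)$ and $\Phi_{T'}$ have the same kernel. Each of them dominates the projection onto the orthogonal complement of this kernel, and so does every convex combination. Following $\gamma_t(\Phi_T)$ by the linear interpolation to $\Phi_{T'}$, and reparametrizing, gives the required smooth path.

All identities used above are local, so the argument applies on large tori as well. There the kernel is non-trivial. Indeed, the $G_v$ commute in the absence of flux, and $G(\lambda)\ket{0}=\ket{\delta\lambda}$ in each class. Hence $\prod_v(1+G_v)\ket0$ has positive overlap with $\ket0$.
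\end{proof}

\section{Absorbed charges as an invariant of the phase}\label{sec:Invariant}

\subsection{Excitations and strings}

The definitions in this subsection apply to any pure state $\omega$ and make no reference to a Hamiltonian. We write $\simeq$ for unitary equivalence of pure states. An \emph{excitation} of $\omega$ is a pure state $\varphi$ such that, for every $k$,
\begin{equation*}
\vert\varphi(O)-\omega(O)\vert\leq C_k\vert\Lambda\vert\big(1+\dist(0,\Lambda)\big)^{-k}\Vert O\Vert
\end{equation*}
for all boxes $\Lambda$ and all $O\in\caA_\Lambda$. For a non-zero vector $\theta$, a \emph{$\theta$-string} is a quasi-local automorphism $\beta$ such that, for every $k$,
\begin{equation}\label{String}
\Vert\beta(O)-O\Vert\leq C_k\vert\Lambda\vert\big(1+\dist(\bbR_+\theta,\Lambda)\big)^{-k}\Vert O\Vert
\end{equation}
for all finite $\Lambda$ and all $O\in\caA_\Lambda$.

Given an excitation $\varphi$, consider the $\theta$-strings $\beta$ for which $\varphi\circ\beta\simeq\varphi$ and $\omega\circ\beta$ is equivalent to an excitation. We define $N_\theta(\varphi)$ as the number of equivalence classes among the resulting states $\omega\circ\beta$. It counts the charges that can be brought in along $\theta$ and absorbed by $\varphi$ without changing its type. It depends only on the equivalence class of $\varphi$.

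\begin{lemma}\label{lma:Invariance}
\begin{enumerate}
\item If $\alpha$ is quasi-local, then $\varphi\mapsto\varphi\circ\alpha$ is a bijection from the excitations of $\omega$ to those of $\omega\circ\alpha$, and it preserves every $N_\theta$.
\item The tensor product of a quasi-local isomorphism, or of a $\theta$-string, with the identity of another spin system is of the same kind.
\item If $\kappa$ is pure and $\varphi$ is an excitation of $\omega$, then $\varphi\otimes\kappa$ is an excitation of $\omega\otimes\kappa$, and $N_\theta(\varphi\otimes\kappa)\geq N_\theta(\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $O\in\caA_\Lambda$, and let $r$ be the distance from $\Lambda$ to the origin, respectively to the ray. By~(\ref{QL}), we may replace $\alpha(O)$ by an element of $\caA_{\Lambda^{r/2}}$. The set $\Lambda^{r/2}$ has volume at most $\vert\Lambda\vert(r+1)^d$ and is still at distance at least $r/2$. Thus $\varphi\circ\alpha$ is an excitation of $\omega\circ\alpha$. The same approximation shows that compositions of quasi-local maps are quasi-local, and that $\alpha^{-1}\beta\alpha$ is a $\theta$-string whenever $\beta$ is. This also applies to $\alpha^{-1}$, and the claim follows.

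(ii) Suppose that the unit ball of $\alpha(\caA_\Lambda)$ is within $\epsilon$ of $\caA_{\Lambda^r}$, and let $V$ be a local unitary outside $\Lambda^r$. Averaging over the unitaries of $\caA_\Lambda$ shows that $\alpha^{-1}(V)$ is within $2\epsilon$ of the commutant of $\caA_\Lambda$. For any matrix algebra $M$ and $O\in\caA_\Lambda\otimes M$, it follows that $\Vert[(\alpha\otimes\id)(O),V\otimes1]\Vert\leq4\epsilon\Vert O\Vert$. Averaging over $V$ gives~(\ref{QL}) for $\alpha\otimes\id$.

Suppose next that $\beta$ is within $\epsilon$ of the identity on $\caA_\Lambda$. The Haar average $Y$ of $\beta(U)U^*$ over the unitaries of $\caA_\Lambda$ satisfies $\Vert Y-1\Vert\leq\epsilon$ and $\beta(O)Y=YO$. This relation persists on $\caA_\Lambda\otimes M$, so that $\beta\otimes\id$ is within $2\epsilon$ of the identity there.

(iii) The functionals $(\varphi-\omega)\otimes\kappa$ and $\varphi-\omega$ have the same norm on each box. Inequivalent pure states remain inequivalent after tensoring with $\kappa$. It remains to apply (ii).
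\end{proof}

\subsection{The excitations of a twisted stack}

For the rest of this section, let $\omega=\omega_T\otimes\xi$, where $\xi$ is an arbitrary pure product state of ancillas. We add to the interaction the projections onto the orthogonal complements of the vectors $\xi_z$ at each site $z$. Then~(\ref{LTQO}) continues to hold. In expressions $X(\eta)D$, the factor $D$ is diagonal on the qubits of the stack and arbitrary on the ancillas.

Let $\bar b$ and $\bar c$ be finitely supported functions on the layers of the classes $B$ and $C$. A pure state is \emph{standard with flux $(\bar b,\bar c)$} if it has the following properties:
\begin{itemize}
\item The plaquette at $x=0$ in a layer $j$ of class $B$ has $F_\pi=(-1)^{\bar b_j}$, and likewise for class $C$;
\item All other plaquettes have $F_\pi=1$;
\item All but finitely many $G_v$ have the value $1$, and the ancillas are in the state $\xi$.
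\end{itemize}

The space of \emph{charges} $\caQ$ is the $\bbF_2$-vector space that has the sheets as a basis. Its dual consists of the functions $\lambda$ that are constant on each sheet. Let $\caQ_\theta$ be the span of the sheets parallel to $\theta$. Thus $\caQ_{\theta_0}$ is spanned by the single sheet of species $0$. For $j\geq1$, $\caQ_{\theta_j}$ is spanned by this sheet and those of species $j$. Restricting the first argument of $T$ to functions that are constant on sheets, we obtain a finite-dimensional subspace of $\caQ$,
\begin{equation*}
S(\bar b,\bar c)=\big\{T(\cdot,b',\bar c)+T(\cdot,\bar b,c'):b',c'\text{ finitely supported}\big\}\,.
\end{equation*}

\begin{prop}[Absorbed charges]\label{prop:Count}
Standard states are excitations of $\omega$, they exist for every flux, and every excitation is equivalent to one of them. If $\varphi$ is standard with flux $(\bar b,\bar c)$ and $\theta\in\{\theta_0,\ldots,\theta_5\}$, then
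\begin{equation*}
N_\theta(\varphi)=\big\vert S(\bar b,\bar c)\cap\caQ_\theta\big\vert\,.
\end{equation*}
\end{prop}

The difficulty lies in the upper bound, because the strings in the definition of $N_\theta$ are arbitrary. We prepare the proof with three lemmas.

Let $q$ be a finitely supported function on the vertices. Choose a half-infinite path of edges starting at each vertex of its support. Let $\rho_q$ be conjugation by the product of the Pauli matrices $\sigma^z$ along these paths. Then
\begin{equation}\label{Twist}
\rho_q\big(X(\delta\lambda)D\big)=(-1)^{q\cdot\lambda}X(\delta\lambda)D
\end{equation}
for finitely supported $\lambda$. A state $\varphi$ in which all $F_\pi$ have definite values vanishes on $X(\eta)D$ unless $\delta\eta=0$. In that case $\eta=\delta\lambda$ with $\lambda$ finitely supported, as in the proof of Proposition~\ref{prop:LTQO}. Hence $\varphi^q:=\varphi\circ\rho_q$ does not depend on the choice of paths. If $q$ has even weight on each sheet, finite paths give the same state, so that $\varphi^q\simeq\varphi$. The class of $\varphi^q$ therefore depends only on the image $\bar q\in\caQ$ of $q$. The state $\omega^q$ is standard with zero flux, and it has $G_v=(-1)^{q(v)}$.

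\begin{lemma}\label{lma:Standard}
The first sentence of Proposition~\ref{prop:Count} holds. Moreover, a standard state with zero flux is equivalent to $\omega^q$ for some $q$.
\end{lemma}
\begin{proof}
By~(\ref{LTQO}), a standard state agrees with $\omega$ on all boxes sufficiently far from the origin, so it is an excitation. Existence follows from Lemma~\ref{lma:Existence}, with $\sigma_0$ supported on finitely many half-lines of the dual lattices.

Let $\varphi$ be an excitation with GNS vector $\Psi$. Since $\sum_h\varphi(h)<\infty$, there is a finite set of terms outside of which this sum is less than $1$. The product of $1-h$ over all terms outside this set does not annihilate $\Psi$. We apply it, and then project further onto a joint eigenspace of the finitely many remaining $F_\pi$. A local operator on the ancillas brings them into the state $\xi$.

The resulting vector has a definite, finitely supported flux $\mu$. It satisfies $\delta\mu=0$, because the product of the $F_\pi$ over the faces of a cube is $1$. The compactly supported cohomology $H^2_c(\bbR^k;\bbF_2)$ vanishes for $k\geq3$, and for $k=2$ it is generated by a single plaquette. Hence a suitable $X(\eta)$ removes the flux from class $A$ and moves the remaining flux to $x=0$. This affects finitely many terms, so the result is standard. All these vectors lie in the same irreducible representation.

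If the flux is zero, all $G_v$ commute on the vectors under consideration. We can then project onto a joint eigenspace and obtain a state $\psi$ with $G_v=(-1)^{q(v)}$ for a finitely supported $q$. By~(\ref{Twist}), $\psi^q$ has zero energy. Thus $\psi^q=\omega$ and $\psi=\omega^q$.
\end{proof}

\begin{lemma}\label{lma:Absorb}
If $\varphi$ is standard with flux $(\bar b,\bar c)$ and $\bar q\in S(\bar b,\bar c)$, then $\varphi^q\simeq\varphi$.
\end{lemma}
\begin{proof}
The charges with this property form a group. We treat $\bar q=T(\cdot,\bar b,c')$; the argument for $T(\cdot,b',\bar c)$ is the same. Let $q$ have the value $\sum_{j,k}T_{ijk}\bar b_jc'_k$ at the vertex $x=0$ of each layer $i$ of class $A$, and vanish elsewhere. Let $\chi_L$ be the $0$-cochain of class $C$ that equals $c'$ for $x\in[-L,L]^2$ and vanishes otherwise.

Let $O=X(\delta\lambda)D$ with $\lambda=(\lambda_A,\lambda_B,\lambda_C)$. For large $L$, the support of $\delta\chi_L$ is far from those of $O$ and $\lambda$. Hence $G(\chi_L)OG(\chi_L)=O(-1)^\Delta$, where by~(\ref{Stokes})
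\begin{align*}
\Delta&=\int T(\delta\lambda_A,b,\chi_L)+\int T(a+\delta\lambda_A,\delta\lambda_B,\chi_L)\\
&=\int T(\lambda_A,\delta b,\chi_L)+\int T(\delta a,\lambda_B,\chi_L)\,.
\end{align*}
On the GNS vector $\Psi$ of $\varphi$, the function $\Delta$ takes the value $q\cdot\lambda$. Thus $\varphi(G(\chi_L)OG(\chi_L))=\varphi^q(O)$ for large $L$. On the other hand, all but finitely many $G_v$ fix $\Psi$, so the vector $G(\chi_L)\Psi$ is eventually independent of $L$. This vector represents $\varphi^q$.
\end{proof}

The next lemma provides operators that measure the charge from far away. For a function $\lambda$ that is constant on sheets, let $\lambda_L$ be its restriction to the cube $[-L,L]^d$. The cochain $\delta\lambda_L$ is supported on edges that cross the boundary of this cube.

\begin{lemma}\label{lma:Detect}
Let $\lambda$ be constant on sheets and supported in one class, and let $\varphi$ be standard with flux $(\bar b,\bar c)$. Assume that either the flux is zero, or $\lambda$ is of class $A$ and annihilates $S(\bar b,\bar c)$. Then there are unitaries $U_L=X(\delta\lambda_L)D_L$ such that for all large $L$:
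\begin{enumerate}
\item $D_L$ is diagonal, acts only on the other two classes, and is supported within a bounded distance of $\{\vert x\vert=L,\ \vert u\vert\leq L\}$;
\item The GNS vector of $\varphi$ is an eigenvector of $U_L$, with an eigenvalue $\varepsilon$ independent of $L$;
\item For every $q$, the GNS vector of $\omega^q$ is an eigenvector of $U_L$ with eigenvalue $(-1)^{\lambda(\bar q)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\lambda$ is of class $A$. Let $\square$ be the union of the plaquettes of $\bbZ^2$ with lower left corner in $[-L,L]^2$. The exponent in $G(\lambda_L)$ is
\begin{equation*}
\sum_{j,k}M_{jk}\int_\square b_j\cup c_k\,,\qquad M_{jk}=\sum_iT_{ijk}\lambda_i\,,
\end{equation*}
where $i$ runs over the layers with $\vert u\vert\leq L$. The matrix $M$ has finitely many non-zero entries. By assumption, $\bar b^{\mathsf T}M=0$ and $M\bar c=0$ for large $L$. Write $M$ as a sum of matrices $yz^{\mathsf T}$, with $y$ in its column space and $z$ in its row space. Then $y\cdot\bar b=z\cdot\bar c=0$. Hence $b'=\sum y_jb_j$ and $c'=\sum z_kc_k$ are closed $1$-cochains on $\bbZ^2$, both for configurations of flux $(\bar b,\bar c)$ and for configurations of flux zero.

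Writing $b'=\delta\nu$, we obtain $\int_\square b'\cup c'=\int_{\partial\square}\nu\cup c'$. On $\partial\square$, we can take $\nu$ to be the sum of $b'$ along the boundary, starting from a fixed corner. This expresses the exponent through the edges of $\partial\square$ alone, and we use that expression to define $D_L$. Then (i) holds, and $U_L=G(\lambda_L)$ on vectors of either flux.

For the classes $B$ and $C$ the flux is zero. The only change is that the indicator of $[-L,L]^2$ is evaluated at other corners of the plaquettes. This adds terms supported near $\partial\square$, which we include in $D_L$.

Statement (iii) follows from the values of the $G_v$ in $\omega^q$. If $\Psi$ is the GNS vector of $\varphi$, then $U_L\Psi=G(\lambda_L)\Psi$ is eventually independent of $L$. Every local observable commutes with $U_L$ for large $L$, so this vector defines the state $\varphi$. By irreducibility it is a multiple of $\Psi$, which is (ii).
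\end{proof}

We shall repeatedly use the following fact. Equivalent pure states differ by conjugation with a unitary of $\caA$. They therefore have the same limit along any bounded sequence of observables whose supports leave every finite set. In particular, part (iii) of the lemma, applied to the indicators of single sheets, shows that $\omega^q\simeq\omega^{q'}$ if and only if $\bar q=\bar q'$.

\begin{proof}[Proof of Proposition~\ref{prop:Count}]
Let $S=S(\bar b,\bar c)$.

\emph{Part i: Lower bound.} If $\bar q\in S\cap\caQ_\theta$, we can choose $q$ on sheets parallel to $\theta$, and choose the paths within a bounded distance of $\bbR_+\theta$. Then $\rho_q$ is a $\theta$-string. We have $\varphi\circ\rho_q\simeq\varphi$ by Lemma~\ref{lma:Absorb}, and $\omega^q$ is an excitation. Distinct charges $\bar q$ give inequivalent states.

\emph{Part ii: Upper bound.} Let $\beta$ be a $\theta$-string such that $\varphi\circ\beta\simeq\varphi$ and $\omega\circ\beta$ is equivalent to a standard state $\psi$. We show that $\psi\simeq\omega^q$ with $\bar q\in S\cap\caQ_\theta$. Below, all supports have volume polynomial in $L$. The errors from~(\ref{QL}) and~(\ref{String}) at distances proportional to $L$ therefore tend to zero.

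Fix a layer of class $B$ or $C$, and let $W_L$ be the product of its $F_\pi$ over $\square$. This operator is supported on $\partial\square$. Since $\theta$ is transverse, it is at distance at least $L$ from the ray. Hence $\omega(\beta(W_L))\to1$, and $\psi$ has no flux in this layer. By Lemma~\ref{lma:Standard}, we conclude that $\omega\circ\beta\simeq\omega^q$ for some $q$. For each of the sequences $U_L$ of Lemma~\ref{lma:Detect}, it follows that
\begin{equation}\label{Limit}
\lim_{L\to\infty}\omega(\beta(U_L))=(-1)^{\lambda(\bar q)}\,.
\end{equation}

Let $\lambda$ be the indicator of a sheet that is not parallel to $\theta$, and apply the lemma to the state $\omega$. The distance from the support of $U_L$ to the ray grows linearly in $L$. The limit~(\ref{Limit}) is therefore $1$. This shows that $\bar q\in\caQ_\theta$; in particular, $\bar q$ is of class $A$.

Now let $\lambda$ be of class $A$ and annihilate $S$, and apply the lemma to $\varphi$. Let $z_L$ be the point where the ray leaves the cube $[-L,L]^d$. Factor $U_L=U_L'U_L''$, where $U_L'$ collects the factors of $X(\delta\lambda_L)$ within distance $L/4$ of $z_L$. For large $L$, the support of $U_L''$ is at distance at least $L/10$ from the ray. With $Y_L=\beta(U_L')U_L'^*$, we obtain
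\begin{equation*}
\Vert\beta(U_L)-Y_LU_L\Vert\longrightarrow0\,.
\end{equation*}
By Lemma~\ref{lma:Detect}(ii) and (iii), this gives
\begin{equation*}
\varphi(\beta(U_L))=\varepsilon\,\varphi(Y_L)+o(1)\,,\qquad\omega(\beta(U_L))=\omega(Y_L)+o(1)\,.
\end{equation*}
Since $\varphi\circ\beta\simeq\varphi$, the first expression converges to $\varepsilon$, so $\varphi(Y_L)\to1$. Up to a vanishing error, $Y_L$ is supported in the box of radius $L/2$ around $z_L$. On this box $\varphi$ and $\omega$ agree. Hence $\omega(Y_L)\to1$, and $\lambda(\bar q)=0$ by~(\ref{Limit}). Every functional that annihilates $S$ thus annihilates $\bar q$, which means that $\bar q\in S$.
\end{proof}

\section{The ground state phases of the Collatz models}\label{sec:Collatz}

\subsection{A graph in the transverse lattice}

Let $g(pt+i)=k_it+l_i$ be a Collatz map. We define a translation invariant graph $\bbG$ with vertex set $\bbZ^{d-2}\times\{*,0,\ldots,p-1\}$. The following $3p+1$ edges, where $0\leq i<p$, are based at each $u$:
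\begin{align*}
\text{free edges:}&\quad\big\{(u,*),(u+\tv1{-1},*)\big\}\,,\quad\big\{(u,i),(u+\tv{-p}{k_i},i)\big\}\,,\\
\text{horizontal edges:}&\quad\big\{(u,*),(u+\tv{-i}{l_i},i)\big\}\,,\\
\text{vertical edges:}&\quad\big\{(u,i),(u,*)\big\}\,.
\end{align*}
An edge is \emph{admissible} if it is free, or horizontal and based on the axis $\bbZ\theta_1$, or vertical and based on the axis $\bbZ\theta_2$. Let $v_n=(\tv n0,*)$.

\begin{lemma}\label{lma:Graph}
The vertices $v_n$ and $v_m$ are joined by admissible edges if and only if $n\approx m$.
\end{lemma}
\begin{proof}
The free edges partition the vertices over the plane of the vectors $\tv kl$ into lines. The lines of color $*$ are $\ell_n=\{(\tv kl,*):k+l=n\}$. Each $\ell_n$ contains $v_n$ and meets each axis once.

Since $p$ and $k_i$ are non-zero, a line of color $i$ is incident to at most one admissible horizontal edge and at most one admissible vertical edge. The $i$-th horizontal edge at $v_n$ leads to the line through $\tv{n-i}{l_i}$. This line meets $\bbZ\theta_2$ exactly when $n=pt+i$ for some $t$. It then does so at $\tv0{l_i+k_it}=\tv0{g(n)}$, where a vertical edge leads to $\ell_{g(n)}$. So the only connections between lines of color $*$ are those between $\ell_n$ and $\ell_{g(n)}$.
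\end{proof}

\subsection{The models}

We specify the species by naming the components of $b$ and $c$, regarded as functions of $u$. Let $b=(w,y)$ and $w=(z,r,f)$. Here $z$ and $r$ have one component each, and $f$ is a function on the edges of $\bbG$, with horizontal part $f^h$ and vertical part $f^v$. Let $\partial f$ be the sum of $f$ over the edges incident to a vertex. Let $\tau$ be the translation by $\theta_1$, and let a subscript $*$ place a function on the vertices of color $*$. For $n\geq1$ we define five linear maps,
\begin{gather*}
\Pi_1w=(z,r,f^h)\,,\qquad\Pi_2w=(z,f^v)\,,\qquad\Pi_3w=z+(1+\tau)r\,,\qquad\Pi_4w=r\,,\\
\Pi_5w=\partial f+(\tau^nz+\Pi_3w)_*\,.
\end{gather*}
Only $\Pi_5$ depends on $n$. We take $y=(y_1,\ldots,y_5)$ and $c=(c_1,\ldots,c_5)$, where $y_j$ and $c_j$ have the same components as $\Pi_jw$. With $a_j(u)$ the value of $a$ on the layer $(j,u)$, the twist is
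\begin{equation}\label{Tn}
T_n(a,b,c)=\sum_{j=1}^5\sum_u\big(a_j(u)\,(\Pi_jw)(u)+a_0(u)\,y_j(u)\big)\cdot c_j(u)\,.
\end{equation}
The \emph{Collatz models} are $\Phi_n=\Phi_{T_n}$, with ground states $\omega_n$. There are $3p+3$ species in $w$, and $3p+6$ in each of $y$ and $c$. Class $A$ contributes $15+d$ qubits, so the total is $18p+45+d$ per site.

The roles of the five maps are as follows. The function $z$ marks an origin, and $\Pi_1$ and $\Pi_2$ tie the horizontal and vertical edges to the axes through it. The map $\Pi_5$ asks that $f$ connect $v_n$ to an endpoint selected by $\Pi_3$. Finally, $r$ is a ruler laid from the origin to this endpoint, and $\Pi_4$ measures its length.

For a pure state $\omega$, let $\Sigma(\omega)$ be the set of integers $k\geq1$ for which some excitation of $\omega$ satisfies
\begin{equation}\label{Signature}
(N_{\theta_0},\ldots,N_{\theta_5})=(1,2,2,2,2^k,1)\,.
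\end{equation}
By Lemma~\ref{lma:Invariance}(i), this set is an invariant of the phase.

\begin{prop}[The phase determines the orbit]\label{prop:Orbit}
For every pure product state $\xi$,
\begin{equation*}
\Sigma(\omega_n\otimes\xi)=\{m:m\approx n\}\,.
\end{equation*}
\end{prop}
\begin{proof}
We apply Proposition~\ref{prop:Count} to a flux $\bar b=(w,y)$, $\bar c$, and write $S=S(\bar b,\bar c)$. Let $q_0\in\caQ$ be the sheet of species $0$. The sheets of species $j\geq1$ are indexed by the lines $\ell=u+\bbZ\theta_j$, and we denote them by $q_{j,\ell}$. Let $\#_j(w)$ be the number of these lines that meet the support of $\Pi_jw$.

If $\bar c\neq0$, choose $b'=(0,y')$ with $\sum_{j,u}y'_j(u)\cdot\bar c_j(u)=1$. Then $q_0=T_n(\cdot,b',\bar c)\in S$, and $N_{\theta_0}=2$. If $\bar c=0$, then $S$ is spanned by the components of
\begin{equation*}
(\Pi_jw)(u)\,q_{j,u+\bbZ\theta_j}+y_j(u)\,q_0\,,\qquad1\leq j\leq5\,,\quad u\in\bbZ^{d-2}\,.
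\end{equation*}
Suppose that $N_{\theta_0}=1$, that is, $q_0\notin S$. Deleting the coordinate of $q_0$ is then injective on $S$. The image is spanned by those $q_{j,\ell}$ for which $\ell$ meets the support of $\Pi_jw$. Hence $N_{\theta_j}=2^{\#_j(w)}$ for $j\geq1$. Conversely, $N_{\theta_0}=1$ holds for any $w$ if $y=0$ and $\bar c=0$. So~(\ref{Signature}) occurs if and only if there is a finitely supported $w$ with
\begin{equation}\label{Lines}
(\#_1(w),\ldots,\#_5(w))=(1,1,1,k,0)\,.
\end{equation}

Assume~(\ref{Lines}). The functions $z$, $r$ and $f^h$, and therefore also $\Pi_3w$, are supported on a single line parallel to $\theta_1$. Since $\#_3(w)=1$, the support of $\Pi_3w$ is one point. As $(1+\tau)r$ has even weight, it follows that $z\neq0$. Now $z$ and $f^v$ are supported on a single line parallel to $\theta_2$. Hence the support of $z$ is one point, which we may translate to the origin. Then $f$ is supported on admissible edges, and $\Pi_3w$ is the indicator of $\tv m0$ for some $m\in\bbZ$.

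The equation $(1+\tau)r=z+\Pi_3w$ has a unique finitely supported solution, namely the indicator of an interval of $\vert m\vert$ points on the axis. Thus $k=\#_4(w)=\vert m\vert$. Finally, $\Pi_5w=0$ says that $\partial f$ is the sum of the indicators of $v_n$ and $v_m$. These two vertices are therefore joined by edges in the support of $f$. By Lemma~\ref{lma:Graph} we have $m\approx n$. In particular $m>0$, and $k=m$.

Conversely, let $m\approx n$. Take $z$ to be the indicator of the origin, $r$ that of $\{\tv k0:0\leq k<m\}$, and $f$ that of an admissible simple path from $v_n$ to $v_m$. Then~(\ref{Lines}) holds with $k=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Collatz}]
(i)$\Rightarrow$(ii). Let $\zeta$ be the indicator of an admissible simple path from $v_n$ to $v_m$. Let $\zeta*z$ be the sum of its translates by the points in the support of $z$. Consider the substitution $w'=(z,r,f+\zeta*z)$. Since $\partial(\zeta*z)=(\tau^nz+\tau^mz)_*$, we have
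\begin{equation*}
\Pi_j^{(n)}w'=K_j\Pi_j^{(m)}w\,,\qquad1\leq j\leq5\,,
\end{equation*}
where $K_3=K_4=K_5=1$ and
\begin{equation*}
K_1(z,r,f^h)=(z,r,f^h+\zeta^h*z)\,,\qquad K_2(z,f^v)=(z,f^v+\zeta^v*z)\,.
\end{equation*}
Note that $K_j^2=1$. Because $\zeta$ is admissible, $K_j$ involves only translations along $\theta_j$.

The maps $(w,y_j)\mapsto(w',K_jy_j)$ and $c_j\mapsto K_j^{\mathsf T}c_j$ are elementary substitutions. They transform $T_n$ into
\begin{equation*}
T'(a,b,c)=\sum_{j=1}^5\sum_u\big(K_ja_jK_j\Pi^{(m)}_jw+K_ja_0K_jy_j\big)(u)\cdot c_j(u)\,,
\end{equation*}
where $a_j$ and $a_0$ act by multiplication. If $a$ is constant on sheets, both multiplications commute with $K_j$, and $T'(a,b,c)=T_m(a,b,c)$. Three applications of Proposition~\ref{prop:Paths} give the required path.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

(iv)$\Rightarrow$(i). We stack both sides with an inverse of $\kappa'$ and use Lemma~\ref{lma:Invariance}(ii). This gives $\omega_n\otimes\kappa_1\sim\omega_m\otimes\xi$, with $\kappa_1$ invertible and $\xi$ a product state. Choose $\kappa_2$ such that $\kappa_1\otimes\kappa_2\sim\xi'$ for a product state $\xi'$. For any excitation $\varphi$ of $\omega_n$ and $\theta\in\{\theta_0,\ldots,\theta_5\}$, Lemma~\ref{lma:Invariance} yields
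\begin{equation*}
N_\theta(\varphi)\leq N_\theta(\varphi\otimes\kappa_1)\leq N_\theta(\varphi\otimes\kappa_1\otimes\kappa_2)=N_\theta(\varphi\otimes\xi')=N_\theta(\varphi)\,.
\end{equation*}
The last equality holds because the formula of Proposition~\ref{prop:Count} does not depend on the ancillas. Hence
\begin{equation*}
n\in\Sigma(\omega_n)\subset\Sigma(\omega_n\otimes\kappa_1)=\Sigma(\omega_m\otimes\xi)\,,
\end{equation*}
and $n\approx m$ by Proposition~\ref{prop:Orbit}.
\end{proof}

\section{The classification problem}\label{sec:Undecidable}

We recall Conway's theorem \cite{Co}. Let $F$ be a computable map of the positive integers to themselves. Then there is an integer-valued function $g$, with $g(n)/n$ periodic, positive and rational, such that for every $n\geq1$ the first power of $2$ after $2^n$ on its $g$-orbit is $2^{F(n)}$. Such a function is a Collatz map in our sense. The remaining steps are standard in the theory of computably enumerable equivalence relations \cite{Er,GG}, and we include them for completeness.

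\begin{proof}[Proof of Theorem~\ref{thm:Universal}]
Enumerate the pairs in $E$, and let $E_t$ be the equivalence relation generated by the first $t$ of them. Let $\min_t(n)$ be the least element of the $E_t$-class of $n$. We identify the pairs $(n,t)$, $t\geq0$, with the positive integers by a computable bijection, and set
\begin{equation*}
F(n,t)=\big(\min\nolimits_{t+1}(n),\,t+1\big)\,.
\end{equation*}
Then $F^t(n,0)=(\min_t(n),t)$. The $F$-orbits of $(n,0)$ and $(m,0)$ therefore meet if and only if $n\,E\,m$.

Let $g$ be Conway's map for $F$, and let $\hat n$ be the power of $2$ whose exponent is the code of $(n,0)$. The $g$-orbit of $\hat n$ returns to powers of $2$ infinitely often, and their exponents form the $F$-orbit of $(n,0)$. Hence $\hat n\approx\hat m$ if and only if $n\,E\,m$. By Theorem~\ref{thm:Collatz}, the sequence $\Phi_{\hat n}$ has the required property.
\end{proof}

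\begin{proof}[Proof of Corollary~\ref{cor:Invariants}]
Let $E$ be generated by the pairs $(n,m)$ such that the program with index $n$ halts on the empty input with output $m$. Two indices are equivalent exactly when their orbits under this partial map meet. Distinct non-halting programs are thus inequivalent, and the sequence $\Phi_{\hat n}$ represents infinitely many phases.

Let $I$ be a computable invariant, and write $I_n=I(\Phi_{\hat n})$. Suppose that $I_k\neq I_l$. By the recursion theorem, there is a program $n$ that computes $I_n$ accurately enough to find an index $m\in\{k,l\}$ with $I_m\neq I_n$, and then outputs $m$. But then $n\,E\,m$, so that $I_n=I_m$. This contradiction proves (i). Statement (ii) follows by applying the same argument to the indicator function of a phase.

For (iii), the existence of the automorphisms is part of Theorem~\ref{thm:Collatz}. Consider, for given $r$, the question whether $\omega_{\hat n}\circ\alpha=\omega_{\hat m}$ for a translation invariant $\alpha$ such that $\alpha^{\pm1}$ have range at most $r$. Such a pair $\alpha^{\pm1}$ is specified by the images of the matrix units at the origin, subject to finitely many polynomial equations. The equality of the states amounts to $\omega_{\hat n}(\alpha(h))=0$ for the finitely many terms $h$ of $\Phi_{\hat m}$ attached to the origin. These are again polynomial equations, and their coefficients are rational and computable by~(\ref{LTQO}). The question is therefore decidable by Tarski's theorem \cite{Tar}. A computable bound on $r$ would make $E$ decidable, in contradiction with (ii).
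\end{proof}

The last argument applies to any two models in $\caC_d$. It shows that equivalence by translation invariant automorphisms of finite range is computably enumerable on $\caC_d$. For this relation, Theorem~\ref{thm:Universal} therefore determines the exact complexity. The range of $\Phi_n$ grows with $n$, but any two of these models can be given range one by grouping the sites into cubes. The equivalence problem is thus also undecidable for interactions of range one, if the dimension of the spins is part of the input.

Our construction uses two dimensions for the gauge theory and two for the graph $\bbG$. We do not know whether phase equivalence is decidable in $\caC_3$. Nor do we settle whether the trivial phase can be recognized in $\caC_d$, since all the Collatz models have non-trivial excitations.

\end{document}
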